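\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[LDP for the fringe of attachment trees]{Large deviations for the fringe of preferential attachment trees with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large deviation principle with convex rate function is proved for the empirical distribution of all fringe subtrees of a preferential attachment tree. The weight function may be sublinear, superlinear or irregular, provided it grows subexponentially. The pressure is identified as a blow-up threshold. For linear weights, the joint pressure of all degree counts is a single explicit integral. For superlinear weights, the pressure of the leaves has a phase transition.
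\end{abstract}

\maketitle

\section{Introduction and results}

This article is about large deviations for the local structure of random trees grown by preferential attachment. The statistics studied are the frequencies of the ``fringe subtrees,'' which are formed by a vertex and all its descendants. They determine the number of leaves, the degree distribution, and many other counts used with network and genealogical models. Examples are given in Subsection \ref{Models}.

Let $\TT$ be the countable set of finite rooted ordered trees, and $\bullet$ the tree with one vertex. For $\tau\in\TT$, write $|\tau|$ for the number of vertices, $d_v$ for the number of children of $v$, $d(\tau)$ for that of the root, and $\tau^v$ for the fringe subtree at $v$. Fix a weight function $f:\{0,1,\dots\}\to[0,\infty)$ with
\begin{equation}\label{A}
f(0)>0,\qquad f(1)>0,\qquad \limsup_{k\to\infty}f(k)^{1/k}\le 1 .
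\end{equation}
The Markov chain $\{T_n:n\ge1\}$ starts from $T_1=\bullet$. To form $T_{n+1}$, a new rightmost child is given to $v\in T_n$ with probability
\[
\frac{f(d_v)}{S(T_n)},\qquad\text{where } S(\tau)=\sum_{v\in\tau}f(d_v).
\]
If $f(k)=0$, the later values of $f$ are never used, and we set them to zero. The fringe measure is
\[
L_n=L(T_n),\qquad\text{where } L(\tau)=\frac1{|\tau|}\sum_{v\in\tau}\delta_{\tau^v}.
\]

The typical behavior of $L_n$ is well understood. Laws of large numbers (LLN) come from branching process theory \cite{Aldous,HJ,RTV}; see also \cite{CSV} for sublinear weights and \cite{Iyer,KRL,OS} for regimes with condensation. Central limit theorems for linear weights are in \cite{HJS,RW}.

Much less is known about rare events. Bryc, Minda and Sethuraman \cite{BMS} studied the chain $Z_n$ which stays put with probability $Z_n/s_n$ and otherwise increases by one. It counts the leaves when $f$ is linear. For $s_n/n\to\alpha>1$, and for $s_n=\alpha n$ with $\alpha=1/2,1$, they proved a large deviation principle (LDP) for $Z_n/n$ with pressure
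\begin{equation}\label{BMS}
\lim_{n\to\infty}\frac1n\log E[e^{\la Z_n}]
=-\log\left(\frac{\alpha}{e^\la-1}\int_0^\la\Big(\frac{e^s-1}{e^\la-1}\Big)^{\alpha-1}ds\right).
\end{equation}
They raised the problem of the joint degree counts, for which their equation for the pressure did not appear to be explicitly solvable. Choi and Sethuraman \cite{CS} later proved a path LDP for the degree distribution under linear, possibly time-dependent, weights; see also \cite{DMN}. Two-color urns with a general urn function are treated in \cite{Fr1,Fr2}, and reinforced chains on a finite space in \cite{BW}. For subtree counts, \cite{FGM} analyzes a fixed pattern in binary search trees, and \cite{DMS} gives an LDP for conditioned Galton--Watson trees. The LDP in \cite{DM} concerns the degree of one vertex in a different, sublinear, model. We know of no earlier LDP for $L_n$, even with linear weights. Nor do we know of one for the leaves alone in the standard nonlinear models $f(k)=(k+1)^\gamma$, $\gamma\ne0,1$.

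Our main result is that $L_n$ satisfies an LDP with a convex rate function for every $f$ as in \eqref{A} (Theorem \ref{T1}). The pressure is characterized for all such $f$ in Theorem \ref{T2}. For linear $f$ we compute the joint pressure of all degree counts (Theorem \ref{T3}), which contains \eqref{BMS} and answers the question in \cite{BMS}. We also find the zero of the rate function (Theorem \ref{T4}), and show that the analyticity seen in \eqref{BMS} fails for superlinear weights (Theorem \ref{T5}).

The methods of \cite{BMS,CS} use that the total weight $S(T_n)$ is deterministic for linear $f$. In general it depends on the whole degree sequence and couples all parts of the tree. The familiar embedding in continuous time \cite{OS,RTV} removes this coupling. We observe that a \emph{single} deterministic time, of order $\log n$, reproduces the probability of \emph{every} tree of size $n$ up to a factor $e^{o(n)}$. Keeping a vertex idle for so short a time has only a polynomial cost. Many trees of size $n$ can therefore be grown side by side and joined, with a loss of $e^{o(n)}$ each. This makes the subadditive method of Ruelle and Lanford (cf.\ \cite[Section 6.1]{DZ}) available.

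The results are stated in Subsection \ref{Results} and applied in Subsection \ref{Models}. Section \ref{S2} contains the proof of the LDP, Section \ref{S3} the computation of the pressure, and Section \ref{S4} the proofs of the LLN and the phase transition. Section \ref{S5} lists some questions left open.

\subsection{Results}\label{Results}
Random variables $X_n$ in a Polish space satisfy the LDP with speed $n$ and good rate function $I$ if the sets $\{I\le M\}$ are compact and, for all Borel sets $U$,
\[
-\inf_{U^\circ}I\le\liminf_{n\to\infty}\frac1n\log\Pr(X_n\in U)\le\limsup_{n\to\infty}\frac1n\log\Pr(X_n\in U)\le-\inf_{\bar U}I .
\]
The space $\cP(\TT)$ of probability measures on $\TT$ carries the distance $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. For bounded $g:\TT\to\RR$, we write $\|g\|=\sup|g|$ and $G(\tau)=\sum_{v\in\tau}g(\tau^v)$. Condition \eqref{A} is assumed throughout.

\begin{theorem}\label{T1}
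For every bounded $g$, the pressure
\[
\La(g)=\lim_{n\to\infty}\frac1n\log E\big[e^{G(T_n)}\big]
\]
exists. The sequence $L_n$ satisfies the LDP in $\cP(\TT)$ with speed $n$ and the good convex rate function
\begin{equation}\label{dual}
I(\mu)=\sup_{g\ \mathrm{bounded}}\Big\{\int g\,d\mu-\La(g)\Big\}.
\end{equation}
\end{theorem}

By contraction, the empirical degree distribution satisfies an LDP. So does $(G_1(T_n),\dots,G_j(T_n))/n$ for bounded $g_1,\dots,g_j$, and its rate function is the Legendre transform of $\la\mapsto\La(\sum_i\la_ig_i)$.

\begin{remark}\label{seed}
The initial condition does not matter. Suppose growth starts from vertices $o_1,\dots,o_j$, where $o_i$ is treated as having $k_i$ children already and $f(k_i)>0$. Then the fringe measure of the first $n$ added vertices satisfies the same LDP (Subsection \ref{seedproof}).
\end{remark}

Let $\cT(t)$ be the tree grown from $\bullet$ in continuous time, when each vertex with $k$ children independently gains a child at rate $f(k)$. It may become infinite in finite time. Let $\xi(t)$ be the number of children of its root, a pure birth process with rates $f(k)$. Put
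\[
p_t(\tau)=\Pr(\cT(t)=\tau),\qquad u(t;g)=\sum_{\tau\in\TT}p_t(\tau)e^{G(\tau)} .
\]

\begin{theorem}\label{T2}
For every bounded $g$,
\begin{equation}\label{threshold}
\La(g)=\min\big\{\theta\in\RR:\ u(t;g-\theta)<\infty\text{ for all }t\ge0\big\}.
\end{equation}
If $g(\tau)=\la_{d(\tau)}$ for a bounded sequence $\{\la_k\}$, then $u(t;g-\theta)=u_0(t)$, where $\{u_k\}$ is the minimal nonnegative solution of
\begin{equation}\label{ODE}
u_k'=f(k)\,(u_0u_{k+1}-u_k),\qquad u_k(0)=e^{\la_k-\theta},\qquad k\ge0,
\end{equation}
understood in the integrated form \eqref{mild}.
\end{theorem}

Consider next the linear weights $f(k)=(1+ak)^+$, where $a\ge0$ or $a\in\{-1/2,-1/3,\dots\}$. With $\alpha=1+a$ we have $S(T_n)=\alpha n-a$. The law of $\xi(t)$ is negative binomial, Poisson or binomial, according as $a>0$, $a=0$ or $a<0$. Put $\pi_n=\prod_{m=1}^{n-1}\big(1-\frac{a}{\alpha m}\big)$. For any $f$, we write $q(\tau)=\Pr(T_{|\tau|}=\tau)$.

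\begin{theorem}\label{T3}
Let $f$ be linear as above, and let $\{\la_k\}$ be bounded. For $g(\tau)=\la_{d(\tau)}$,
\begin{equation}\label{explicit}
\La(g)=-\log\int_0^\infty\frac{\alpha e^{-\alpha t}}{E[e^{\la_{\xi(t)}}]}\,dt .
\end{equation}
More generally, let $g(\tau)=\la_{d(\tau)}+g_0(\tau)$ with $g_0$ finitely supported, and define the polynomial $P(x)=\sum_\tau\pi_{|\tau|}q(\tau)e^{G(\tau)}(1-e^{-g_0(\tau)})x^{|\tau|-1}$. Then $\La(g)=-\log x(\infty)$, where $x(t)$ solves
\begin{equation}\label{scalar}
x'=\frac{\alpha e^{-\alpha t}}{E[e^{\la_{\xi(t)}}]+e^{-t}P(x)},\qquad x(0)=0 .
\end{equation}
On each finite-dimensional space of such functions $g$, the pressure is real analytic, and its Legendre transform is strictly convex on the relative interior of its domain.
\end{theorem}

\begin{remark}
Take $\la_0=\la$ and $\la_k=0$ for $k\ge1$. The denominator in \eqref{explicit} is $1+(e^\la-1)e^{-t}$, and calling it $e^s$ gives \eqref{BMS}.

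The case of an arbitrary sequence with $s_n/n\to\alpha>1$, which is \cite[Theorem 1.1]{BMS}, also follows. Two copies of the chain $Z_n$ driven by the same uniform variables never increase their distance, so the pressure does not depend on the state at a given time. Start this chain and the one with $s_n=\alpha n-a$ from the state $1$ at a large time. Since $Z_m\le m$ and $\alpha>1$, the ratios of their transition probabilities at time $m$ tend to $1$ uniformly in the state. Hence the pressures agree, and the G\"artner--Ellis theorem applies.
\end{remark}

For general $f$, define the Malthusian parameter $\alpha\in(0,\infty]$ by
\[
\hat\nu(\theta)=\sum_{k\ge1}\prod_{j=0}^{k-1}\frac{f(j)}{f(j)+\theta},\qquad
\alpha=\inf\{\theta>0:\hat\nu(\theta)\le1\}.
\]
It equals $1+a$ in the linear case. Let $\mu_*=\int_0^\infty\alpha e^{-\alpha t}p_t\,dt$ if $\alpha<\infty$, and $\mu_*=\delta_\bullet$ if $\alpha=\infty$.

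\begin{theorem}\label{T4}
Suppose $f(k)/k\to c\in[0,\infty]$. Then $\mu_*$ is the only zero of $I$. Consequently, for every $\eps>0$,
\[
\limsup_{n\to\infty}\frac1n\log\Pr\big(\|L_n-\mu_*\|\ge\eps\big)<0,
\]
and $L_n\to\mu_*$ almost surely.
\end{theorem}

The limit $\mu_*$ is the one in the LLN's cited above. The point of Theorem \ref{T4} is the exponential rate. Finally, let $\La_\bullet(\la)=\La(\la\one_{\{\bullet\}})$ be the pressure of the leaves.

\begin{theorem}\label{T5}
Suppose $f(k)/k\to\infty$. There is $\la_c\in(-\infty,0]$ such that $\La_\bullet(\la)=\la$ for $\la\ge\la_c$ and $\La_\bullet(\la)>\la$ for $\la<\la_c$. Moreover,
\begin{itemize}
\item[(a)] $\la_c=0$ if $f(k)=O(k^\gamma)$ for some $\gamma<2$;
\item[(b)] $\la_c<0$ if $\sum_kk/f(k)<\infty$.
\end{itemize}
\end{theorem}

\subsection{Applications to random tree models}\label{Models}

\subsubsection{Preferential attachment graphs}
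Start from a connected graph with at least two vertices, and attach each new vertex to an old one of degree $d$ with probability proportional to $w(d)>0$. This is the setting of Remark \ref{seed}, with $f(k)=w(k+1)$. For $w(d)=d+\beta$, $\beta>-1$, Theorem \ref{T3} applies with $a=1/(1+\beta)$. When $\beta=0$ and $\la_k$ marks the vertices of degree $k+1$, formula \eqref{explicit} reads
\begin{equation}\label{BA}
\La=-\log\int_0^1\frac{2\,dy}{\sum_{k\ge0}e^{\la_k}y^k}.
\end{equation}
For $w(d)=d^\gamma$, Theorems \ref{T1}, \ref{T2} and \ref{T4} apply for every real $\gamma$. Theorem \ref{T5} gives $\la_c=0$ for $1<\gamma<2$ and $\la_c<0$ for $\gamma>2$. The same exponent $2$ is known to decide whether the number of non-leaves stays bounded \cite{KRL,OS}.

\subsubsection{Random recursive trees}
Plane oriented recursive trees have $a=1$, and their pressure is again \eqref{BA}. Uniform recursive trees have $a=0$, and
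\[
\La=-\log\int_0^\infty\frac{dt}{\sum_{k\ge0}e^{\la_k}t^k/k!}.
\]
Theorem \ref{T1} also covers, for any $f$, counts which the degrees do not determine. One is the number of protected vertices, the non-leaves with no leaf child. Another is the independence number. It is $G(T_n)$ for the $\{0,1\}$-valued function defined recursively by $g(\tau)=\prod_v(1-g(\tau^v))$, with $v$ ranging over the children of the root.

\subsubsection{Yule trees}
The internal vertices of a Yule tree, or of a binary search tree, grow as $T_n$ with $a=-1/2$. Cherries and ``pitchforks'' correspond to fringe subtrees with one and two vertices. If they are marked by $\la$ and $\la'$, their joint pressure is $-\log x(\infty)$, where
\[
x'=\frac{e^{-t/2}/2}{1+e^{-t}\big(e^\la-1+2e^\la(e^{\la'}-1)x\big)},\qquad x(0)=0.
\]

\section{Proof of Theorem \ref{T1}}\label{S2}

At least half of the vertices of a tree have at most one child. With $c_0=\min\{f(0),f(1)\}/2$, condition \eqref{A} therefore gives
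\begin{equation}\label{Sbounds}
c_0n\le S(\tau)\le S_n^*:=n\max_{k<n}f(k)=e^{o(n)}\qquad\text{for }|\tau|=n.
\end{equation}
Up to its explosion time, $\cT$ is a Markov chain with jump chain $\{T_n\}$ and holding rate $S(\tau)$ at $\tau$. Letting the root wait for a time $h\ge0$ shows that
\begin{equation}\label{wait}
p_{t+h}(\tau)\ge e^{-f(0)h}p_t(\tau).
\end{equation}

\subsection{Joining trees}
Put $t_n=4(1+\log n)/c_0$.

\begin{lemma}\label{L1}
For all $\tau$ and $t$ we have $p_t(\tau)\le q(\tau)$. For $|\tau|=n$,
\[
p_{t_n}(\tau)\ge\frac{e^{-f(0)t_n}}{2e\,t_nS_n^*}\,q(\tau)=e^{-o(n)}q(\tau).
\]
\end{lemma}

\begin{proof}
If $\cT(t)=\tau$ then $T_{|\tau|}=\tau$, which is the first claim. For the second, condition on $T_1,\dots,T_n$, with $T_n=\tau$. By \eqref{Sbounds}, the time at which $\cT$ reaches $\tau$ has mean at most $\sum_{m<n}1/(c_0m)\le t_n/4$. It is thus at most $t_n/2$ with probability at least $1/2$. Independently, with probability $1/e$, the chain stays at $\tau$ for a time at least $1/S(\tau)$, and $1/S(\tau)\le t_n/2$. Hence
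\[
\int_0^{t_n}p_t(\tau)\,dt\ge\frac{q(\tau)}{2eS_n^*}.
\]
By \eqref{wait}, the integral is at most $t_ne^{f(0)t_n}p_{t_n}(\tau)$.
\end{proof}

Let $\tau_1\vee\tau_2$ be the tree whose root has two children, with fringe subtrees $\tau_1$ and $\tau_2$ in this order.

\begin{lemma}\label{L2}
There is $c_1=c_1(f)>0$ such that, for $t\ge0$ and $0<h\le1$,
\[
p_{t+h}(\tau_1\vee\tau_2)\ge c_1h^2e^{-f(2)t}\,p_t(\tau_1)p_t(\tau_2).
\]
\end{lemma}

\begin{proof}
Conditioning on the birth times $z_1<z_2$ of the two children, the left side is at least the integral over $0<z_1<z_2<h$ of
\[
f(0)e^{-f(0)z_1}\,f(1)e^{-f(1)(z_2-z_1)}\,e^{-f(2)(t+h-z_2)}\,p_{t+h-z_1}(\tau_1)\,p_{t+h-z_2}(\tau_2).
\]
By \eqref{wait}, we may take $c_1=\frac12f(0)f(1)e^{-3f(0)-f(1)-f(2)}$.
\end{proof}

A list $\tau_1,\dots,\tau_r$ is joined into one tree $J(\tau_1,\dots,\tau_r)$ in $j=\lceil\log_2r\rceil$ rounds. In each round, consecutive pairs are combined by $\vee$, and the last tree is left alone if it has no partner. In total $r-1$ vertices are added. For fixed $r$, the map $J$ is injective.

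\begin{proposition}\label{join}
There are numbers $\eps_n=\log S_n^*+O(1+\log n)=o(n)$ such that, for all $r\ge1$ and all trees $\tau_1,\dots,\tau_r$ of size $n$,
\[
q\big(J(\tau_1,\dots,\tau_r)\big)\ge e^{-r\eps_n}\prod_{i=1}^rq(\tau_i).
\]
\end{proposition}

\begin{proof}
Let round $i$ take us from time $t_n+i-1$ to time $t_n+i$. It produces $\lceil r2^{-i}\rceil\le3r2^{-i}$ trees, because $2^i<2r$. By Lemma \ref{L2} or \eqref{wait}, with $h=1$, each of them costs a factor no smaller than $e^{-C(t_n+i)}$, where $C=C(f)$. Since $\sum_{i\ge1}2^{-i}(t_n+i)=t_n+2$,
\[
p_{t_n+j}\big(J(\tau_1,\dots,\tau_r)\big)\ge e^{-3Cr(t_n+2)}\prod_{i=1}^rp_{t_n}(\tau_i).
\]
Now use the first part of Lemma \ref{L1} on the left and the second on the right.
\end{proof}

\subsection{Exponential tightness}
The idea is that, if many vertices have large fringe subtrees, then many vertices had their first child soon after birth.

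\begin{lemma}\label{tight}
For all $\eps,M>0$ there is $K$ such that
\[
\Pr\big(L_n\{\tau:|\tau|>K\}>\eps\big)\le e^{-Mn}\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Label the vertices of $T_n$ by $1,\dots,n$ in order of birth. For $K\ge1$ let $H=\{v:|T_n^v|>K\}$, and for $v\in H$ let $v^+$ be the first child of $v$. The set $H$ contains the ancestors of its elements. Its elements with no child in $H$ have disjoint fringe subtrees, so there are at most $n/K$ of them. Thus $H$ splits into at most $n/K$ paths $v_1,\dots,v_\ell$, in which $v_{i+1}$ is a child of $v_i$. On such a path $v_i<v_i^+\le v_{i+1}$ and $v_\ell^+\le n$. Therefore
\[
\sum_{v\in H}(v^+-v)\le n^2/K,
\]
and $v^+-v>n/\sqrt K$ for at most $n/\sqrt K$ vertices $v\in H$.

Take $\sqrt K\ge3/\eps$. If $|H|>\eps n$, then more than $\eps n/3$ vertices $v>\eps n/3$ satisfy $v^+-v\le n/\sqrt K$. So, for more than $\eps n/3$ values of $m\in(\eps n/3,n)$, vertex $m+1$ attaches to a leaf which is among the $\lfloor n/\sqrt K\rfloor$ youngest vertices of $T_m$. By \eqref{Sbounds}, given the past, such a step has probability at most $\eta=3f(0)/(c_0\eps\sqrt K)$. When $\eta\le1$, a union bound over the set of these steps gives $\Pr(|H|>\eps n)\le2^n\eta^{\eps n/3}$. This is at most $e^{-Mn}$ for large $K$.
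\end{proof}

Let $K_j$ correspond to $(1/j,M+j)$ in Lemma \ref{tight}. The set of $\mu$ with $\mu\{|\tau|>K_j\}\le1/j$ for all $j\ge1$ is compact, and $L_n$ lies outside it with probability at most $e^{-Mn}$. Hence $L_n$ is exponentially tight.

\subsection{Conclusion of the proof}
Write $P_n(\mu,\delta)=\Pr(\|L_n-\mu\|<\delta)$. Let $\mu_1,\mu_2\in\cP(\TT)$, $\bar\mu=(\mu_1+\mu_2)/2$, $\delta>0$ and $n>1/\delta$. We claim that
\begin{equation}\label{super}
\liminf_{N\to\infty}\frac1N\log P_N(\bar\mu,2\delta)\ge\frac{\frac12\log P_n(\mu_1,\delta)+\frac12\log P_n(\mu_2,\delta)-\eps_n}{n+1}.
\end{equation}

Put $r=\lfloor(N+1)/(n+1)\rfloor$ and $N'=r(n+1)-1$, so that $0\le N-N'\le n$. Consider the event that $T_{N'}=J(\tau_1,\dots,\tau_r)$ for some trees $\tau_i$ of size $n$, with $\|L(\tau_i)-\mu_1\|<\delta$ for odd $i$ and $\|L(\tau_i)-\mu_2\|<\delta$ for even $i$. By Proposition \ref{join} and the injectivity of $J$, its probability is at least
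\[
e^{-r\eps_n}P_n(\mu_1,\delta)^{\lceil r/2\rceil}P_n(\mu_2,\delta)^{\lfloor r/2\rfloor}.
\]
The remaining $N-N'$ vertices alter at most $n$ of the trees $\tau_i$. On this event, $L_N$ and $r^{-1}\sum_iL(\tau_i)$ thus have a common part of mass at least $(r-n)n/N$, and
\[
\|L_N-\bar\mu\|\le1-\frac{(r-n)n}{N}+\delta+\frac1r .
\]
As $N\to\infty$, the right side tends to $1/(n+1)+\delta<2\delta$. This proves \eqref{super}.

Take $\mu_1=\mu_2=\mu$ in \eqref{super}, pass to the upper limit in $n$, and let $\delta\downarrow0$. We obtain
\[
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac1n\log P_n(\mu,\delta)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log P_n(\mu,\delta)=:-I(\mu).
\]
This equality implies the weak LDP with the lower semicontinuous rate function $I$ \cite[Theorem 4.1.11]{DZ}. By exponential tightness, the full LDP holds and $I$ is good \cite[Lemma 1.2.18]{DZ}. For general $\mu_1,\mu_2$, inequality \eqref{super} now gives $I(\bar\mu)\le(I(\mu_1)+I(\mu_2))/2$, so $I$ is convex.

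Since $G(T_n)=n\int g\,dL_n$, Varadhan's lemma shows that $\La(g)$ exists and
\begin{equation}\label{Varadhan}
\La(g)=\sup_\mu\Big\{\int g\,d\mu-I(\mu)\Big\}.
\end{equation}
Extended by $+\infty$ to $\ell^1(\TT)$, the function $I$ is convex and lower semicontinuous. The Fenchel--Moreau theorem gives \eqref{dual}. \qed

\subsection{Other initial conditions}\label{seedproof}
We verify Remark \ref{seed}. A state of the new process is a $j$-tuple $F$ of trees rooted at $o_1,\dots,o_j$. Let $p_t^\circ$ and $q^\circ$ be the analogues of $p_t$ and $q$. After $n$ additions, the total weight lies between a positive multiple of $n+1$ and $e^{o(n)}$. So \eqref{wait} and Lemma \ref{L1} hold for this process, with the same proofs and other constants.

For $\tau\in\TT$, let $F_\tau$ be the state in which $\tau$ hangs from $o_1$ and nothing else has been added. Next, fix a tree $\tau_0$ with $q(\tau_0)>0$ having distinct vertices with $k_1,\dots,k_j$ children. Let $\tau_F$ be obtained by grafting the components of $F$ at these vertices, to the right of the existing children. Spending one time unit to create the child of $o_1$, or the tree $\tau_0$, and keeping the finitely many unused vertices idle, we get
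\[
p^\circ_{t+1}(F_\tau)\ge e^{-C(t+1)}p_t(\tau),\qquad p_{t+1}(\tau_F)\ge e^{-C(t+1)}p_t^\circ(F).
\]
By Lemma \ref{L1}, $q^\circ(F_\tau)\ge e^{-o(n)}q(\tau)$ and $q(\tau_F)\ge e^{-o(n)}q^\circ(F)$, uniformly over $\tau$ of size $n$ and $F$ with $n$ added vertices. Both maps are injective and change the fringe measure by $O(1/n)$. The first inequality transfers the large deviation lower bound. As $I$ is good, the second transfers the upper bound.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S3}

\subsection{Proof of Theorem \ref{T2}}
We first show that $u(t;g)$ cannot be large without blowing up.

\begin{lemma}\label{blow}
If $u(t+1;g)<\infty$, then $u(t;g)\le16c_1^{-1}e^{\|g\|+f(2)(t+1)}$.
\end{lemma}

\begin{proof}
Put $A=c_1e^{-\|g\|-f(2)(t+1)}$ and $U_j=u(t+1-2^{-j};g)$ for $j\ge0$. Since $G(\tau_1\vee\tau_2)\ge G(\tau_1)+G(\tau_2)-\|g\|$, Lemma \ref{L2} with $h=2^{-j}$ gives $U_j\ge A4^{-j}U_{j-1}^2$. The numbers $W_j=A4^{-j-2}U_j$ therefore satisfy $W_j\ge W_{j-1}^2$. By \eqref{wait}, $U_j\le e^{f(0)}u(t+1;g)$, so $W_j\to0$. This forces $W_0<1$.
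\end{proof}

As $\La(g-\theta)=\La(g)-\theta$, formula \eqref{threshold} says that $\La(g)\le0$ if and only if $u(t;g)<\infty$ for all $t$.

If $u(\cdot\,;g)$ is finite, Lemmas \ref{L1} and \ref{blow} give $E[e^{G(T_n)}]\le e^{o(n)}u(t_n;g)\le e^{o(n)}$, so $\La(g)\le0$. Conversely, let $\La(g)\le0$ and $0<\theta<1$. Since $p_t\le q$,
\[
u(t;g-\theta)\le\sum_{n\ge1}e^{-\theta n}E[e^{G(T_n)}]<\infty\qquad\text{for all }t.
\]
By Lemma \ref{blow}, $u(t;g-\theta)$ is bounded uniformly in $\theta$. Monotone convergence as $\theta\downarrow0$ gives $u(t;g)<\infty$. This proves \eqref{threshold}.

Now let $g(\tau)=\la_{d(\tau)}$. Start the continuous-time process from a single vertex which is treated as having $k$ children already. Let $u_k(t)$ be the expectation of $\prod_ve^{\la_{d_v}-\theta}$ at time $t$, on the event that the tree is finite. Then $u_0(t)=u(t;g-\theta)$. Conditioning on the first birth gives
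\begin{equation}\label{mild}
u_k(t)=e^{\la_k-\theta}e^{-f(k)t}+\int_0^tf(k)e^{-f(k)(t-z)}u_0(z)u_{k+1}(z)\,dz ,
\end{equation}
which we abbreviate as $u=\Phi(u)$. Let $u^{(j)}$ be the contribution to $u$ of trees with at most $j$ vertices. Then $u^{(0)}=0$, $u^{(j+1)}\le\Phi(u^{(j)})$ and $u^{(j)}\uparrow u$. By induction, on any time interval $[0,t]$,
\begin{equation}\label{compare}
\bar u\ge0\ \text{ and }\ \bar u\ge\Phi(\bar u)\qquad\text{imply}\qquad u\le\bar u .
\end{equation}
In particular, $u$ is the minimal nonnegative solution. \qed

\subsection{Proof of Theorem \ref{T3}}
We use the root decomposition of increasing trees from Bergeron, Flajolet and Salvy \cite{BFS}, where the singularity of the generating function is also expressed as an integral. Marking subtrees by a polynomial correction is as in \cite{FGM}; see also \cite{RW}. Since Theorem \ref{T1} gives the existence of the pressure, only a radius of convergence has to be found.

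Put $\phi_k=f(0)\cdots f(k-1)/k!$ and
\[
\phi(y)=\sum_k\phi_ky^k=(1-ay)^{-1/a},\qquad\phi_\la(y)=\sum_k\phi_ke^{\la_k}y^k,
\]
with $\phi(y)=e^y$ if $a=0$. Both series have radius of convergence $R$, where $R=1/a$ if $a>0$ and $R=\infty$ otherwise. Also $\phi(R-)=\infty$ and $\phi'=\phi^{1+a}$. One checks from the forward equations of $\xi$ that
\begin{equation}\label{xi}
\Pr(\xi(t)=k)=\phi_ky^k/\phi(y)\qquad\text{when }\phi(y)=e^t,\ 0\le y<R.
\end{equation}

Define
\[
F(x)=\sum_{n\ge1}\pi_nE[e^{G(T_n)}]x^{n-1},\qquad Y(x)=\frac1\alpha\int_0^xF .
\]
As $\pi_n^{1/n}\to1$, both series have radius of convergence $\rho=e^{-\La(g)}$. A realization of $T_1,\dots,T_n$ is an increasing labeled tree, and it has probability $\prod_vd_v!\,\phi_{d_v}/\prod_{m<n}(\alpha m-a)$. So $Y$ is the exponential generating function, in the variable $x/\alpha$, of increasing trees weighted by $e^G\prod_vd_v!\,\phi_{d_v}$. Removing a root with $k$ children leaves an unordered set of $k$ such trees. Hence
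\[
\sum_{\tau:\,d(\tau)=k}\pi_{|\tau|}q(\tau)e^{G(\tau)-g(\tau)}x^{|\tau|-1}=\phi_kY(x)^k .
\]
Summing over $k$, with and without the factor $e^{\la_k}$, we find on $[0,\rho)$ that
\begin{equation}\label{Yeq}
\alpha Y'=F=\phi_\la(Y)+P,\qquad F\ge e^{-\|g\|}\phi(Y).
\end{equation}

In particular $Y<R$ on $[0,\rho)$. If $Y(\rho-)<R$, the differential equation would continue $Y$ analytically across $\rho$. This is impossible, by Pringsheim's theorem, for a series with nonnegative coefficients. So $t(x)=\log\phi(Y(x))$ increases from $0$ to $\infty$ on $[0,\rho)$. By \eqref{xi} and \eqref{Yeq},
\[
\frac{dt}{dx}=\frac{e^{\alpha t}}{\alpha}\,\frac{F}{\phi(Y)}=\frac{e^{\alpha t}}{\alpha}D,\qquad D=E[e^{\la_{\xi(t)}}]+e^{-t}P(x).
\]
The inverse function thus solves \eqref{scalar}, and $x(\infty)=\rho$. If $g_0=0$, then $P=0$ and we obtain \eqref{explicit}.

Finally, let $g$ vary in a finite-dimensional space. In the variable $z=e^{-\alpha t}\in(0,1]$, equation \eqref{scalar} is $dx/dz=-1/D$. The function $D$ is entire in $(x,g)$, is locally bounded uniformly in $z$, and is at least $e^{-\|g\|}$ along the solution. So $1/D$ is holomorphic and bounded on a complex neighborhood, of fixed width, of the solution. By analytic dependence on parameters, $\rho$ is real analytic in $g$. The Legendre transform of a finite differentiable convex function is strictly convex on the relative interior of its domain \cite[Theorem 26.3]{Rock}. \qed

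\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{S4}

\subsection{Proof of Theorem \ref{T4}}
We show that a zero of $I$ is the endpoint of a fluid limit, and then that this endpoint is unique. Fluid limits of the degree counts for sublinear weights were studied in \cite{CSV} by semigroup methods. Here uniqueness comes from the following special case of a theorem of Lau and Rao.

\begin{lemma}[\cite{LR}]\label{LauRao}
Let $\nu>0$ be locally integrable on $[0,\infty)$. Let $b\ge0$ be locally integrable on $(-\infty,0]$, with $b(t)=\int_0^\infty b(t-z)\nu(z)\,dz$ for a.e.\ $t\le0$. Then either $b=0$ a.e., or $b(t)=Ce^{\theta t}$ a.e., where $\int_0^\infty e^{-\theta z}\nu(z)\,dz=1$.
\end{lemma}

We apply it to $\nu(z)=\sum_kf(k)\Pr(\xi(z)=k)>0$. The $k$th term is the density of the time of the $(k+1)$th jump of $\xi$, so the Laplace transform of $\nu$ is $\hat\nu$. This transform is strictly decreasing where it is finite. By Raabe's test,
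\begin{equation}\label{Raabe}
\hat\nu(\theta)=\infty\qquad\text{for }0<\theta<c.
\end{equation}
In particular, $\alpha=\infty$ if $c=\infty$. As $I$ is good, it has a zero. Let $\mu$ be any zero.

\medskip\noindent{\it Step 1: the fluid limit.}
Let $N_\tau(m)$ be the number of vertices of $T_m$ with fringe subtree $\tau$, and $Z_k(m)$ the number with $k$ children. Let $Q$ be the generator of $\cT$. The increments of $N_\tau$ and $Z_k$ lie in $[-1,1]$. Their conditional means are
\[
\one_{\{\tau=\bullet\}}+\frac{\sum_\sigma N_\sigma(m)Q(\sigma,\tau)}{S(T_m)}
\quad\text{and}\quad
\one_{\{k=0\}}+\frac{f(k-1)Z_{k-1}(m)-f(k)Z_k(m)}{S(T_m)},
\]
where the sum is finite and terms with index $-1$ are zero. By Azuma's inequality, the martingale part of any one count exceeds $\eps n$ in absolute value before time $n$ with exponentially small probability. On the other hand, $P_n(\mu,\eps)=e^{-o(n)}$. By a diagonal argument, we can choose for each $n$ a realization of $T_1,\dots,T_n$ such that $L_n\to\mu$ and each martingale part is $o(n)$ uniformly on $[1,n]$.

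Along a subsequence, $N_\tau(\lceil rn\rceil)/n\to x_\tau(r)$ and $Z_k(\lceil rn\rceil)/n\to y_k(r)$ uniformly in $r\in(0,1]$. The functions $\lceil rn\rceil/S(T_{\lceil rn\rceil})$ are bounded by $1/c_0$, so we may assume that they have a weak-$*$ limit, which we write as $rh(r)$. The functions $x_\tau,y_k$ are Lipschitz and vanish at $0$. They satisfy $x_\tau(1)=\mu(\tau)$ and, almost everywhere,
\begin{equation}\label{fluid}
\begin{aligned}
x_\tau'&=\one_{\{\tau=\bullet\}}+h\sum_\sigma x_\sigma Q(\sigma,\tau),\\
y_k'&=\one_{\{k=0\}}+h\big(f(k-1)y_{k-1}-f(k)y_k\big).
\end{aligned}
\end{equation}

\medskip\noindent{\it Step 2: identification of $h$.}
Since $\sum_kkZ_k(m)=m-1$, we have $\sum_ky_k(r)=r$ and $w(r):=r-\sum_kky_k(r)\ge0$. Put $\Sigma=\sum_kf(k)y_k$. By \eqref{fluid}, $\sum_{j>k}y_j=r-\sum_{j\le k}y_j$ has derivative $hf(k)y_k$. Summing over $k$ gives, with $0\cdot\infty=0$,
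\begin{equation}\label{w}
w(r)=\int_0^r(1-h\Sigma).
\end{equation}

Suppose $c<\infty$. Then $S(T_m)=c(m-1)+\sum_k(f(k)-ck)Z_k(m)$, and the terms with $k>K$ contribute at most $m\sup_{k>K}|f(k)/k-c|$. Hence $S(T_{\lceil rn\rceil})/n\to\Sigma+cw$, and $h=1/(\Sigma+cw)\ge1/(Cr)$. In this case put $r_0=1$.

Suppose $c=\infty$. For every $K$, $\liminf_nS(T_{\lceil rn\rceil})/n\ge w(r)\inf_{k>K}f(k)/k$. So $h=0$ and $w'=1$ a.e.\ on $\{w>0\}$, and $\{w=0\}$ is an interval $[0,r_0]$. If $r_0=0$, then \eqref{fluid} gives $\mu=\delta_\bullet=\mu_*$. We assume $r_0>0$ and will reach a contradiction. By \eqref{w}, $h\Sigma=1$ a.e.\ on $(0,r_0]$.

In both cases, reading $cw$ as $0$ when $c=\infty$, we have $h=1/(\Sigma+cw)>0$ a.e.\ on $(0,r_0]$.

\medskip\noindent{\it Step 3: a renewal equation.}
The time change $t(r)=-\int_r^{r_0}h$ maps $(0,r_0]$ onto an interval $(t_-,0]$. As $h>0$ a.e., its inverse $r(t)$ is absolutely continuous, with derivative $b=\Sigma+cw>0$. From now on all quantities are functions of $t$. Equations \eqref{fluid} become the forward equations of $\cT$ and $\xi$, with immigration at rate $b$. Each coordinate belongs to a finite closed subsystem, and tends to $0$ as $t\downarrow t_-$. Therefore
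\begin{equation}\label{Duhamel}
x_\tau(t)=\int_{t_-}^tb(z)p_{t-z}(\tau)\,dz,\qquad y_k(t)=\int_{t_-}^tb(z)\Pr(\xi(t-z)=k)\,dz,
\end{equation}
and $\Sigma(t)=\int_{t_-}^tb(z)\nu(t-z)\,dz$. With $M(z)=\int_0^z\nu$, integration gives
\begin{equation}\label{M}
\int_{t_-}^tb(z)M(t-z)\,dz=\int_{t_-}^t\Sigma\le r(t),
\end{equation}
with equality if $c=\infty$. Thus $M(z)<\infty$ for $z<-t_-$, and $M(0+)=0$.

We claim that $t_-=-\infty$. For $c<\infty$ this follows from $h\ge1/(Cr)$. If $c=\infty$ and $t_-$ were finite, \eqref{M} would give $r(t)\le M(t-t_-)r(t)<r(t)$ for $t$ close to $t_-$. The claim follows, and so $\nu$ is locally integrable. By \eqref{w}, $dw/dt=b-\Sigma=cw$. We arrive at
\begin{equation}\label{renewal}
b(t)=\int_0^\infty b(t-z)\nu(z)\,dz+\kappa e^{ct}\qquad\text{for a.e. }t\le0,
\end{equation}
where $\kappa\ge0$, and the last term is absent unless $0<c<\infty$.

\medskip\noindent{\it Step 4: uniqueness.}
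Suppose the last term of \eqref{renewal} vanishes. By Lemma \ref{LauRao}, $b=Ce^{\theta t}$. Here $\theta>0$ since $b$ is integrable, and $\hat\nu(\theta)=1$. For $c=\infty$ this contradicts \eqref{Raabe}, as required. For $c<\infty$ it gives $\theta=\alpha$.

Suppose $\kappa>0$. Iterating \eqref{renewal} gives $b\ge\kappa e^{ct}\sum_{j\ge0}\hat\nu(c)^j$, so $\hat\nu(c)<1$. By \eqref{Raabe}, $\alpha=c$ and the Laplace transform of $\nu$ never equals $1$. The function $b-\kappa e^{ct}/(1-\hat\nu(c))$ is nonnegative and solves the homogeneous equation. By Lemma \ref{LauRao}, it vanishes.

Thus, for $c<\infty$, $b$ is a multiple of $e^{\alpha t}$. Its integral is $r_0=1$, so $b=\alpha e^{\alpha t}$, and \eqref{Duhamel} at $t=0$ gives $\mu=\mu_*$.

A good rate function has a positive infimum on each closed set containing none of its zeros. The exponential bound now follows from Theorem \ref{T1}, and almost sure convergence from the Borel--Cantelli lemma. \qed

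\subsection{Proof of Theorem \ref{T5}}
Let $V_n$ be the number of non-leaves of $T_n$, and put
\[
\psi(s)=\lim_{n\to\infty}\frac1n\log E[e^{sV_n}]=\La_\bullet(-s)+s .
\]
This function is continuous and nondecreasing, and $\psi(0)=0$. By Theorem \ref{T4}, $I(\delta_\bullet)=0$, so $\psi\ge0$ by \eqref{Varadhan}. The non-leaves of $J(\tau_1,\dots,\tau_r)$ are those of the $\tau_i$ and the $r-1$ added vertices. Letting $r\to\infty$ in Proposition \ref{join} and using Jensen's inequality, we get for every $n$
\begin{equation}\label{psi}
\psi(s)\ge\frac{s+\log E[e^{sV_n}]-\eps_n}{n+1}\ge\frac{s+sE[V_n]-\eps_n}{n+1}.
\end{equation}
With $n=1$, this shows that $\psi(s)>0$ for large $s$. So $\{\psi=0\}=(-\infty,-\la_c]$ for some finite $\la_c\le0$, which is the first assertion.

\medskip\noindent{\it Part} (a). Here $1<\gamma<2$, $S(T_m)\le Cm^\gamma$ and $\eps_n=O(1+\log n)$. By Theorem \ref{T4}, $E[V_m]=o(m)$. So, for large $m$ and some $C'>0$,
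\[
E[V_{m+1}]-E[V_m]=E\Big[\frac{f(0)(m-V_m)}{S(T_m)}\Big]\ge C'm^{1-\gamma}.
\]
Thus $E[V_n]$ grows at least like $n^{2-\gamma}$. For each $s>0$, the right side of \eqref{psi} is positive when $n$ is large. Hence $\la_c=0$.

\medskip\noindent{\it Part} (b). Let $u_k$ be as in Theorem \ref{T2}, with $\theta=0$, $\la_0=0$, and $\la_k=s$ for $k\ge1$. It suffices to find $s>0$ for which $u_0$ is finite everywhere.

Put $\beta=2f(0)$, and choose $K\ge1$ with $\beta\sum_{k\ge K}k/f(k)\le1/3$. For $k\ge1$ define
\[
A_k=2\prod_{K\le j<k}\Big(1-\frac{\beta j}{f(j)}\Big)\in[4/3,2],\qquad
\bar u_k(t)=A_ke^{\beta(K+1-k)t},
\]
and let $\bar u_0(t)=e^{\beta t}$. Define $t_*$ by $e^{\beta Kt_*}=3/2$. On $[0,t_*]$ we have
\[
\bar u_k'/\bar u_k\ge f(k)\big(\bar u_0\bar u_{k+1}/\bar u_k-1\big),\qquad k\ge0.
\]
For $k=0$ this holds because $\bar u_1\le3$. For $k\ge1$ the left side is $\beta(K+1-k)$, while the right side is $0$ if $k<K$ and $-\beta k$ if $k\ge K$. When $e^s\le4/3$, we also have $\bar u_k(0)\ge u_k(0)$, and \eqref{compare} gives $u_k\le\bar u_k$ on $[0,t_*]$. In particular there is $K'$, independent of such $s$, with $u_k(t_*)\le1$ for $k\ge K'$.

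Let $k<K'$. By dominated convergence, as $s\downarrow0$, $u_k(t_*)$ tends to the probability that the corresponding tree is finite at time $t_*$. Since $\sum_j1/f(j)<\infty$, the root has infinitely many children by then with positive probability, so this limit is less than $1$. We can therefore fix $s>0$ with $u_k(t_*)\le1$ for all $k$. By the branching property,
\[
u_0(t+t_*)=\sum_\tau p_t(\tau)\prod_{v\in\tau}u_{d_v}(t_*)\le1\qquad\text{for }t\ge0.
\]
So $u_0$ is finite everywhere, and $\psi(s)\le0$ by Theorem \ref{T2}. \qed

\section{Concluding remarks}\label{S5}

1. {\it Smoothness of the pressure.} The pressure is analytic for linear weights and is not analytic for superlinear ones. For sublinear weights, Theorem \ref{T4} and \eqref{Varadhan} give differentiability of its finite-dimensional restrictions at the origin. Differentiability elsewhere, and hence strict convexity of the rate functions, is not proved here.

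\medskip
2. {\it Quadratic weights.} For $f(k)=(k+1)^2$, Theorem \ref{T5} gives a phase transition but does not decide whether $\la_c<0$. Both $\eps_n$ and our lower bound for $E[V_n]$ are then of order $\log n$.

\medskip
3. {\it Paths and faster growth.} Theorem \ref{T1} concerns one time $n$, and so does not contain the path LDP's of \cite{BMS,CS}. A path version for nonlinear weights would be of interest. The growth condition in \eqref{A} enters only through the factor $S_n^*$ in Lemma \ref{L1}, and we do not know if it can be dropped.

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous, Asymptotic fringe distributions for general families of random trees, {\it Ann. Appl. Probab.} {\bf 1} (1991), 228--266.

\bibitem{BFS} F.~Bergeron, P.~Flajolet and B.~Salvy, Varieties of increasing trees, in {\it CAAP '92}, Lecture Notes in Comput. Sci. {\bf 581}, Springer, 1992, 24--48.

\bibitem{BMS} W.~Bryc, D.~Minda and S.~Sethuraman, Large deviations for the leaves in some random trees, {\it Adv. in Appl. Probab.} {\bf 41} (2009), 845--873; arXiv:0809.4741.

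\bibitem{BW} A.~Budhiraja and A.~Waterbury, Empirical measure large deviations for reinforced chains on finite spaces, {\it Systems Control Lett.} {\bf 169} (2022), 105379.

\bibitem{CS} J.~Choi and S.~Sethuraman, Large deviations for the degree structure in preferential attachment schemes, {\it Ann. Appl. Probab.} {\bf 23} (2013), 722--763.

\bibitem{CSV} J.~Choi, S.~Sethuraman and S.~C.~Venkataramani, A scaling limit for the degree distribution in sublinear preferential attachment schemes, arXiv:1402.4088.

\bibitem{DMS} A.~Dembo, P.~M\"orters and S.~Sheffield, Large deviations of Markov chains indexed by random trees, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41} (2005), 971--996.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DM} S.~Dereich and P.~M\"orters, Random networks with sublinear preferential attachment: degree evolutions, {\it Electron. J. Probab.} {\bf 14} (2009), 1222--1267.

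\bibitem{DMN} K.~Doku-Amponsah, F.~O.~Mettle and E.~N.~N.~Nortey, Large deviation principle for the empirical degree measure of preferential attachment random graphs, arXiv:1404.1205.

\bibitem{FGM} P.~Flajolet, X.~Gourdon and C.~Mart\'{\i}nez, Patterns in random binary search trees, {\it Random Structures Algorithms} {\bf 11} (1997), 223--244.

\bibitem{Fr1} S.~Franchini, Large deviations for generalized Polya urns with arbitrary urn function, {\it Stochastic Process. Appl.} {\bf 127} (2017), 3372--3411.

\bibitem{Fr2} S.~Franchini, Large deviations for generalized P\'olya urns with nonbinary increments, arXiv:2506.22234.

\bibitem{HJ} C.~Holmgren and S.~Janson, Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees, {\it Probab. Surv.} {\bf 14} (2017), 53--154.

\bibitem{HJS} C.~Holmgren, S.~Janson and M.~\v{S}ileikis, Multivariate normal limit laws for the numbers of fringe subtrees in $m$-ary search trees and preferential attachment trees, arXiv:1603.08125.

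\bibitem{Iyer} T.~Iyer, Degree distributions in recursive trees with fitnesses, {\it Adv. in Appl. Probab.} {\bf 55} (2023), 407--443.

\bibitem{KRL} P.~L.~Krapivsky, S.~Redner and F.~Leyvraz, Connectivity of growing random networks, {\it Phys. Rev. Lett.} {\bf 85} (2000), 4629--4632.

\bibitem{LR} K.-S.~Lau and C.~R.~Rao, Integrated Cauchy functional equation and characterizations of the exponential law, {\it Sankhy\=a Ser. A} {\bf 44} (1982), 72--90.

\bibitem{OS} R.~Oliveira and J.~Spencer, Connectivity transitions in networks with super-linear preferential attachment, {\it Internet Math.} {\bf 2} (2005), 121--163.

\bibitem{RW} D.~Ralaivaosaona and S.~Wagner, A central limit theorem for additive functionals of increasing trees, {\it Combin. Probab. Comput.} {\bf 28} (2019), 618--637.

\bibitem{Rock} R.~T.~Rockafellar, {\it Convex Analysis}, Princeton University Press, 1970.

\bibitem{RTV} A.~Rudas, B.~T\'oth and B.~Valk\'o, Random trees and general branching processes, {\it Random Structures Algorithms} {\bf 31} (2007), 186--202.

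\end{thebibliography}
\end{document}
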